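\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\gw}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vc}{vc}

\title{Exact Sample Complexity for the 2-Gromov--Wasserstein Distance in Finite and Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the worst-case error of the plug-in estimator of the squared $2$-Gromov--Wasserstein distance jointly in the sample size and the dimensions, up to universal constants. For measures on the unit balls of $\R^{d_x}$ and $\R^{d_y}$, with $d=d_x\wedge d_y$ possibly infinite,
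\[
\sup_{\mu,\nu}\E\bigl|D_2^2(\widehat\mu_n,\widehat\nu_n)-D_2^2(\mu,\nu)\bigr|
\asymp n^{-1/2}+\frac{n^{-2/d}}{d\wedge\log(en)}.
\]
Thus the constant in front of $n^{-2/d}$ has order $1/d$, there is no logarithm at $d=4$, and the estimator is consistent uniformly over all dimensions, at the exact rate $1/\log n$. The upper bound extends to metric spaces of negative type. No estimator improves on the plug-in estimator by more than a universal multiple of $(\log n)^{2/d}$. The main tool is a packing estimate for the linearized transport costs, which controls the shattering dimension of their Kantorovich potentials.
\end{abstract}
\maketitle

\section{Introduction}
M\'emoli's $2$-Gromov--Wasserstein (GW) distance \cite{Mem} between metric measure spaces $(\X,d_\X,\mu)$ and $(\Y,d_\Y,\nu)$ is given by
\[
D_2^2(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\iint\bigl(d_\X(x,x')-d_\Y(y,y')\bigr)^2\,d\gamma(x,y)\,d\gamma(x',y'),
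\]
where $\Pi(\mu,\nu)$ is the set of couplings. In practice it is computed from the empirical measures $\widehat\mu_n,\widehat\nu_n$ of two independent i.i.d.\ samples of size $n$, and one wants to know the resulting error.

For classical optimal transport (OT), the corresponding question goes back to Dudley \cite{Dud}; see also \cite{FG}. Smooth costs on $\R^d$, $d\ge5$, are estimated at the rate $n^{-2/d}$ \cite{Chi,MNW}, and the rate is governed by the simpler of the two spaces \cite{HSM}.

Zhang et al.\ \cite{ZGMS} obtained the same rate for the $(2,2)$-GW distance, which compares squared distances. Kato and Wang \cite{KW1,KW2} treated unbounded marginals and minimax lower bounds for that distance, and Paliy \cite{Pal} treated even exponents. For $D_2$ itself, Leung, Okada and Wong \cite[Theorem~1.1]{LOW1} proved that compactly supported measures on $\R^{d_x}$ and $\R^{d_y}$ satisfy
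\begin{equation}\label{eq:old}
\E\bigl|D_2^2(\widehat\mu_n,\widehat\nu_n)-D_2^2(\mu,\nu)\bigr|
\le C\,n^{-2/(d\vee4)}(\log n)^{\mathbf 1_{\{d=4\}}},\qquad d=d_x\wedge d_y,
\end{equation}
with $C$ depending on $d_x$, $d_y$ and the diameters. They also proved a lower bound of order $n^{-2/(d\vee4)}$ for fixed dimensions and large $n$. In \cite{LOW2} they extended \eqref{eq:old} to other exponents, and to a subset of a Riemannian manifold paired with a space of polynomial covering numbers.

In these results the constants depend on the dimensions in an unspecified way. Moreover, $n^{-2/d}$ is of constant order once $d\ge\log n$, so \eqref{eq:old} says nothing about high-dimensional data. For the Wasserstein distance this cannot be helped: two samples from the uniform measure on $M\gg n^2$ orthonormal vectors are typically at distance $\sqrt2$. We show that $D_2$ behaves differently.

\subsection{Main result and proof overview}
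A metric space has \emph{negative type} if the square root of its metric embeds isometrically in a Hilbert space. Subsets of Hilbert spaces have this property \cite{Sch}, as do trees and subsets of $L^1$. For $d\in\mathbb N\cup\{\infty\}$ and $N\ge1$, put
\[
\omega_d(N)=\frac{N^{-2/d}}{d\wedge\log(eN)},\qquad\text{so that}\qquad\omega_\infty(N)=\frac1{\log(eN)}.
\]
Let $B^d$ be the closed unit ball of $\R^d$, where $\R^\infty$ means $\ell^2$.

\begin{theorem}[Main result]\label{thm:main}
There are universal constants $c,C>0$ such that the following hold for every $n\ge1$.

\textup{(a)} Let $\X,\Y$ be Polish metric spaces of negative type and diameter at most $R$, and let $d\in\mathbb N\cup\{\infty\}$. If $d<\infty$, assume that one of the two spaces is a subset of $\R^d$. Then, for all $\mu\in\cP(\X)$ and $\nu\in\cP(\Y)$,
\[
\E\bigl|D_2^2(\widehat\mu_n,\widehat\nu_n)-D_2^2(\mu,\nu)\bigr|\le CR^2\bigl(n^{-1/2}+\omega_d(n)\bigr).
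\]

\textup{(b)} For all $d_x,d_y\in\mathbb N\cup\{\infty\}$, with $d=d_x\wedge d_y$,
\[
\sup_{\mu\in\cP(B^{d_x}),\,\nu\in\cP(B^{d_y})}
\E\bigl|D_2^2(\widehat\mu_n,\widehat\nu_n)-D_2^2(\mu,\nu)\bigr|\ge c\bigl(n^{-1/2}+\omega_d(n)\bigr).
\]
\end{theorem}

The worst-case error therefore has order $n^{-1/2}$ for $d\le4$, order $n^{-2/d}/d$ for $5\le d\le\log n$, and order $1/\log n$ for $d\ge\log n$. The larger dimension plays no role, even in the constant. Our second result concerns arbitrary estimators.

\begin{theorem}[Minimax lower bound]\label{thm:minimax}
There is a universal $c>0$ such that, for all $n,d_x,d_y$ as above and every estimator $\widehat D$ based on the two samples,
\[
\sup_{\mu\in\cP(B^{d_x}),\,\nu\in\cP(B^{d_y})}\E\bigl|\widehat D-D_2^2(\mu,\nu)\bigr|
\ge c\bigl(n^{-1/2}+\omega_d(n\log(en))\bigr).
\]
\end{theorem}

Hence the plug-in estimator is minimax optimal up to a universal constant when $d\le4$ and when $d\ge\log\log(en)$. In particular, $e^{\Theta(1/\eps)}$ samples are necessary and sufficient to reach a small error $\eps$ in every dimension. For $5\le d\ll\log\log n$, the two theorems leave a factor $(\log n)^{2/d}$ in the minimax risk, and we do not close this gap. The same gap appears in the fixed-dimensional bounds of \cite{MNW,KW1}.

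The proof of the upper bound starts by linearizing the GW objective at an optimal coupling. This reduces the problem to OT, as in \cite{ZGMS,LOW1,LOW2}; the use of Hilbert embeddings of the metrics for this purpose comes from \cite{HFV,LOW1}. We then bound the shattering dimension of the potentials instead of their uniform metric entropy. A shattered set produces points of $\X\times\Y$ whose pairwise cross-differences are all large, and Proposition~\ref{prop:pack} shows that among any $N$ points some cross-difference is $O(\omega_d(N))$.

Two applications of a covering lemma for Hilbert--Schmidt operators give $O(1/\log N)$. To combine this gain with the factor $N^{-2/d}$, we use the marginal recentering of \cite{LOW1}, but exploit concavity in the lifted variable $(x,|x|^2)$. In this variable the slopes of the cost can be confined to a set of diameter $O(1/d)$, and a volume argument based on Minty's change of variables \cite{Min,MPW} completes the count.

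At $d=4$, each dyadic scale contributes $n^{-1/2}$ to the chaining bound. We show that potentials of nearby costs can differ appreciably at a given scale only where the optimal plan is far from uniform at that scale. A stopping-time argument shows that these contributions are summable.

\subsection{Organization}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:pack} proves the packing estimate, and Section~\ref{sec:lin} gives the reduction to OT. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:minimax}. The appendices contain the proofs of the auxiliary lemmas.

\subsection{Notation}
The letters $c,C$ denote positive universal constants that may change from line to line. The Euclidean norm is $|\cdot|$, the closed ball is $B(x,r)$, and $\cP(\X)$ is the set of Borel probability measures on $\X$. The Gaussian width of a subset $K$ of a Hilbert space is $\gw(K)=\E\sup_{h\in K}\langle G,h\rangle$, with $G$ the isonormal process. The function $\omega_d$ is strictly decreasing, $\omega_d(1)=1$, and
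\begin{equation}\label{eq:reg}
\omega_d(M)\le(N/M)^{2/d}\log(eN/M)\,\omega_d(N)\le(N/M)^3\omega_d(N),\qquad1\le M\le N.
\end{equation}

\section{Preliminaries}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:lin}, the spaces $\X,\Y$ are compact, of negative type, and of diameter at most $1$. If $d<\infty$, one of them is a subset of $\R^d$.

\subsection{Spaces of negative type}
Write $d_\X(x,x')=\|U_x-U_{x'}\|^2$, with $U$ vanishing at some point of $\X$, so that $\|U_x\|\le1$. Set
\[
u(x)=(\|U_x\|^2,1,\sqrt2\,U_x),\qquad u^*(x)=(1,\|U_x\|^2,-\sqrt2\,U_x).
\]
Then $u^*$ is the image of $u$ under a fixed orthogonal map, and
\begin{equation}\label{eq:feat}
d_\X(x,x')=\langle u(x),u^*(x')\rangle,\qquad\|u(x)\|\le2,\qquad\|u(x)-u(x')\|^2\le3d_\X(x,x').
\end{equation}
Define $V,v,v^*$ on $\Y$ in the same way. For finite signed measures $\eta,\eta'$ on $\X\times\Y$, let
\[
c_\eta(x,y)=\int d_\X(x,x')\,d_\Y(y,y')\,d\eta(x',y'),\qquad J(\eta,\eta')=\int c_\eta\,d\eta'.
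\]
For a probability measure $\gamma$, the \emph{induced cost} $c_\gamma$ takes values in $[0,1]$.

\subsection{Background on optimal transport}
For continuous $c:\X\times\Y\to[0,1]$, let $S_c(\alpha,\beta)=\max_{\pi\in\Pi(\alpha,\beta)}\int c\,d\pi$. Kantorovich duality \cite[Theorem~5.10]{Vil} provides continuous potentials with
\[
f(x)=\max_y\{c(x,y)-g(y)\},\qquad g(y)=\max_x\{c(x,y)-f(x)\},\qquad\min g=0,
\]
such that $f(x)+g(y)=c(x,y)$ on the support of every optimal plan. Both take values in $[0,1]$. For every $\alpha'\in\cP(\X)$, weak duality gives
\begin{equation}\label{eq:weak}
S_c(\alpha',\beta)-S_c(\alpha,\beta)\le\int f\,d(\alpha'-\alpha).
\end{equation}
Let $\cF_c$ be the class of all functions $\max_y\{c(\cdot,y)-g(y)\}$ with $g$ continuous and $\min g=0$.

\subsection{Chaining and entropy}\label{sec:tools}
We use the following known results.

\emph{Majorizing measures} \cite[Chapter~2]{Tal}. If $\gw(K)<\infty$, there are sets $K_k\subset K$ with $|K_k|\le2^{2^k}$ such that
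\begin{equation}\label{eq:mm}
\sum_{k\ge0}2^{k/2}\dist(h,K_k)\le C\gw(K)\qquad\text{for all }h\in K.
\end{equation}
Moreover, $K$ has an $\eps$-net of size at most $\exp(C\gw(K)^2/\eps^2)$, by Sudakov's inequality.

\emph{Generic chaining} \cite[Chapter~2]{Tal}. A \emph{sign process} on $L^2(\alpha)$ is a process $X_f=\sum_{i\le n}\epsilon_iL_i(f)$, where the $\epsilon_i$ are independent uniform signs and the $L_i$ are linear with $\sum_iL_i(f)^2\le\|f\|^2/n$. Note that $|X_f|\le\|f\|$. If $\cN_0=\{0\}$ and $\log|\cN_k|\le C2^k$, then chaining up to the last level with $2^k\le n$ gives
\begin{equation}\label{eq:chain}
\E\sup_{f\in\cF}|X_f|\le Cn^{-1/2}\sup_{f\in\cF}\sum_{2^k\le n}2^{k/2}\dist(f,\cN_k).
\end{equation}
By \eqref{eq:mm}, $\E\sup_{f\in K}|X_f|\le Cn^{-1/2}\gw(K)$ for symmetric $K$.

\emph{Shattering.} Points $x_1,\dots,x_M$ are $t$-shattered by $\cF$ if there are levels $h_i$ such that, for every set $I$ of indices, some $f\in\cF$ has $f(x_i)\ge h_i+t$ for $i\in I$ and $f(x_i)\le h_i$ otherwise. Let $\vc(\cF,t)$ be the largest such $M$. Rudelson and Vershynin \cite[Section~6, Corollary~6.4]{RV} proved that if $\vc(\cF,st)\le Ns^{-1/3}$ for all $s\ge1$, then $\cF$ has a $Ct$-net of size at most $e^{CN}$ in $L^2(\alpha)$, for every finitely supported probability measure $\alpha$.

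\emph{Convex functions.} The convex $1$-Lipschitz functions on $B^4$ bounded by $2$ have a uniform $\eps$-net of size at most $e^{C/\eps^2}$. This is Bronshtein's theorem; see \cite[Corollary~2.7.10]{VW}.

\section{A packing estimate for the induced costs}\label{sec:pack}
For $\gamma\in\cP(\X\times\Y)$, the \emph{cross-difference} of $z=(x,y)$ and $z'=(x',y')$ is
\[
\rho_\gamma(z,z')=c_\gamma(x,y)+c_\gamma(x',y')-c_\gamma(x,y')-c_\gamma(x',y).
\]

\begin{proposition}\label{prop:pack}
If $N\ge2$ and $z_1,\dots,z_N\in\X\times\Y$ satisfy $\rho_\gamma(z_i,z_j)\ge\eps>0$ for all $i\ne j$, then $\eps\le C\omega_d(N)$.
\end{proposition}

We need two elementary lemmas, proved in Appendix~\ref{app:pack}.

\begin{lemma}\label{lem:HS}
Let $T$ be a Hilbert--Schmidt operator and $m\ge1$ an integer. Every ball of radius $L$ in the domain of $T$ can be partitioned into at most $5^m$ sets whose images have diameter at most $4L\|T\|_{\mathrm{HS}}/\sqrt m$.
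\end{lemma}

We apply this to $h\mapsto\langle h,e(\cdot)\rangle\in L^2(\gamma)$, where $e$ is a bounded Hilbert-valued function, and to the adjoint $b\mapsto\int be\,d\gamma$. Both have Hilbert--Schmidt norm at most $\sup\|e\|$.

\begin{lemma}\label{lem:minty}
Let $x_i,q_i\in\R^d$, $1\le i\le N$, satisfy $|x_i|\le R$, $|q_i|\le L$ and $\langle x_i-x_j,q_i-q_j\rangle\ge\eps$ for $i\ne j$. Then $N\le(1+2\sqrt{RL/\eps})^d$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:pack}]
Write $z_i=(x_i,y_i)$, and let $(\xi,\upsilon)$ be the variable of integration for $\gamma$. With $a_i=d_\X(x_i,\xi)$ and $b_i=d_\Y(y_i,\upsilon)$,
\[
\rho_\gamma(z_i,z_j)=\langle a_i-a_j,b_i-b_j\rangle_{L^2(\gamma)}.
\]
In particular, $\eps\le1$.

\emph{Step 1: A dimension-free bound.}
By \eqref{eq:feat} and Lemma~\ref{lem:HS}, the indices split into at most $25^m$ classes, within each of which $\|a_i-a_j\|$ and $\|b_i-b_j\|$ are at most $C/\sqrt m$. If $N>25^m$, some class contains two indices, and $\eps\le C/m$. Therefore
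\begin{equation}\label{eq:free}
\eps\le C/\log(eN).
\end{equation}
This settles $d=\infty$. For $d<\infty$, assume by symmetry that $\X\subset\R^d$. We shall prove
\begin{equation}\label{eq:count}
N\le C_0^d\bigl(1+(d\eps)^{-d/2}\bigr)
\end{equation}
with a universal $C_0$. This suffices. If $N\ge2C_0^d$, then \eqref{eq:count} gives $\eps\le CN^{-2/d}/d$. Otherwise $N^{2/d}\le4C_0^2$, and \eqref{eq:free} gives the claim.

\emph{Step 2: Small dimensions.}
The function $c_\gamma(\cdot,y)$ extends to a convex $1$-Lipschitz function on $\R^d$. If $q(z)$ is a subgradient at $x$, then $|q(z)|\le1$ and
\begin{equation}\label{eq:subgrad}
\rho_\gamma(z,z')\le\langle x-x',q(z)-q(z')\rangle.
\end{equation}
Lemma~\ref{lem:minty} gives $N\le(1+2/\sqrt\eps)^d$, which proves \eqref{eq:count} for $d\le4$. From now on, $d\ge5$.

\emph{Step 3: Clusters.}
Let $\gamma_\X$ be the first marginal of $\gamma$. Let $r_i$ be the smallest $r\in\{\eps,2\eps,4\eps,\dots\}$ with
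\[
\gamma_\X(B(x_i,2r))>r^2/d.
\]
The inequality holds for $r\in[1/2,1]$, so $r_i\le1$. Among the points with $r_i=r$, a maximal set with mutual distances greater than $4r$ has at most $d/r^2$ elements, since the corresponding balls of radius $2r$ are disjoint. These points therefore split into at most $d/r^2$ \emph{clusters}, each contained in a ball of radius $4r$.

Fix a cluster, and translate so that $|x_i|\le4r$ for its members. We will bound its size by
\begin{equation}\label{eq:cluster}
C^d\bigl(1+(r/(d\eps))^{d/2}\bigr).
\end{equation}

\emph{Step 4: Concavity in the lifted variable.}
Let $\psi(t)=\sqrt t$ for $t\ge\eps^2$, and $\psi(t)=\eps/2+t/(2\eps)$ for $0\le t\le\eps^2$. Then $\psi$ is concave, $0\le\psi(t)-\sqrt t\le\eps/2$, and $2\psi'(t)=1/(\sqrt t\vee\eps)$. Put
\[
t_i=|x_i-\xi|^2,\quad\bar b_i=1-b_i\in[0,1],\quad w_i=\frac{\bar b_i}{a_i\vee\eps},\quad
p_i=\int\xi\,w_i\,d\gamma,\quad m_i=\int w_i\,d\gamma.
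\]
Replacing $a_i=\sqrt{t_i}$ by $\psi(t_i)$ changes each cross-difference by at most $\eps/2$. Hence, for $i\ne j$, concavity gives
\begin{align}
\frac\eps2&\le\int\Bigl[(\psi(t_j)-\psi(t_i))\bar b_i+(\psi(t_i)-\psi(t_j))\bar b_j\Bigr]d\gamma
\le\frac12\int(t_j-t_i)(w_i-w_j)\,d\gamma\notag\\
&=\Bigl\langle x_i-x_j,\ p_i-p_j-\frac{m_i-m_j}2(x_i+x_j)\Bigr\rangle.\label{eq:lift}
\end{align}

\emph{Step 5: Confining the slopes.}
We claim that the cluster has a subfamily, containing at least a fraction $5^{-3d}$ of its members, on which
\begin{equation}\label{eq:slopes}
|p_i-p_j|+r|m_i-m_j|\le C/d.
\end{equation}
First we remove the contribution of $\xi$ near $x_i$. Summing over $s\in\{\eps,2\eps,\dots\}$ with $s<r$,
\[
0\le\frac1{a_i\vee\eps}-\frac1{a_i\vee r}\le\sum_s\frac{\mathbf 1_{\{a_i<2s\}}}{2s}.
\]
By the minimality of $r_i$, the right side has integral at most $\sum_ss/(2d)\le1/(2d)$. It is supported where $|\xi|\le5r$. Consequently,
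\begin{equation}\label{eq:far}
\Bigl|(p_i,rm_i)-\int\bar b_ik_i\,e\,d\gamma\Bigr|\le\frac3d,\qquad
k_i=\frac{r+|\xi|}{a_i\vee r},\quad e=\frac{(\xi,r)}{r+|\xi|}\in B^{d+1}.
\end{equation}
Since $a_i\vee r\ge(r+|\xi|)/6$, we have $0\le k_i\le6$ and
\[
|k_i-k_j|\le108\,\frac{|t_i-t_j|}{r(r+|\xi|)}=108\,|\langle h_i-h_j,e\rangle|,\qquad
h_i=\Bigl(-\frac{2x_i}r,\frac{|x_i|^2}{r^2}\Bigr),\quad|h_i|\le18.
\]
Apply Lemma~\ref{lem:HS} with $m=d$ to the vectors $h_i$ and then to the vectors $v(y_i)$, keeping the largest class each time. On the remaining family, the $k_i$ and the $\bar b_i$, and hence the products $\bar b_ik_i$, have $L^2(\gamma)$-diameter at most $C/\sqrt d$. Now apply the lemma to $b\mapsto\int be\,d\gamma$ on a ball of radius $C/\sqrt d$ containing these products. On the largest class, the vectors $\int\bar b_ik_ie\,d\gamma$ have diameter at most $C/d$. With \eqref{eq:far}, this proves \eqref{eq:slopes}.

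\emph{Step 6: Combine.}
Relabel so that the subfamily contains the index $1$. Put $\widetilde m_i=m_i-m_1$, and let $\theta\le C/(dr)$ be the maximum of $|\widetilde m_i|$ over the subfamily. Since
\[
\frac{m_i-m_j}2(x_i+x_j)=\widetilde m_ix_i-\widetilde m_jx_j-\frac{\widetilde m_i+\widetilde m_j}2(x_i-x_j),
\]
inequality \eqref{eq:lift} implies $\langle x_i-x_j,q_i-q_j\rangle\ge\eps/2$ for $q_i=p_i-p_1+(\theta-\widetilde m_i)x_i$. Here $|x_i|\le4r$ and $|q_i|\le C/d$, so Lemma~\ref{lem:minty} gives \eqref{eq:cluster}. Summing over clusters and using $d\ge5$,
\[
N\le C^d\sum_{r=2^k\eps\le1}\frac d{r^2}\Bigl(1+\Bigl(\frac r{d\eps}\Bigr)^{d/2}\Bigr)\le C^d\bigl(\eps^{-2}+(d\eps)^{-d/2}\bigr).
\]
As $\eps^{-2}\le d^2(1+(d\eps)^{-d/2})$, this proves \eqref{eq:count}.
\end{proof}

\section{Linearization}\label{sec:lin}
For a signed measure $\eta$ on $\X$, let $\mathfrak m(\eta)=\|\int u\otimes u\,d\eta\|$. Since $\|u\otimes u\|\le4$, we have $\E\,\mathfrak m(\widehat\alpha_n-\alpha)\le4n^{-1/2}$.

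\begin{lemma}\label{lem:lin}
Let $\alpha,\alpha'\in\cP(\X)$ and $\beta\in\cP(\Y)$, and let $\gamma$ be optimal for $D_2(\alpha,\beta)$. Then
\[
D_2^2(\alpha',\beta)-D_2^2(\alpha,\beta)\le4\bigl[S_{c_\gamma}(\alpha,\beta)-S_{c_\gamma}(\alpha',\beta)\bigr]+24\,\mathfrak m(\alpha-\alpha').
\]
Moreover, the GW objective is concave on $\Pi(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The objective at $\gamma$ equals $Q(\alpha)+Q(\beta)-2J(\gamma,\gamma)$, where $Q(\alpha)=\iint d_\X^2\,d\alpha\,d\alpha$ and $Q(\beta)$ is defined likewise. By \eqref{eq:feat}, $|Q(\alpha)-Q(\alpha')|\le8\mathfrak m(\alpha-\alpha')$.

Let $\pi\in\Pi(\alpha',\beta)$ and $\eta=\pi-\gamma$. The second marginal of $\eta$ vanishes. Expanding both metrics as squared norms therefore gives
\[
J(\eta,\eta)=4\Bigl\|\int U_x\otimes V_y\,d\eta\Bigr\|^2-4\Bigl\langle\int\|V_y\|^2U_x\,d\eta,\int U_x\,d\eta\Bigr\rangle\ge-8\mathfrak m(\alpha-\alpha').
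\]
Taking $\alpha'=\alpha$, with $\gamma$ any coupling, proves concavity. For the inequality, choose $\pi$ optimal for $S_{c_\gamma}(\alpha',\beta)$. Since $J(\gamma,\gamma)\le S_{c_\gamma}(\alpha,\beta)$,
\[
J(\gamma,\gamma)-J(\pi,\pi)=2J(\gamma,\gamma)-2J(\gamma,\pi)-J(\eta,\eta)
\le2\bigl[S_{c_\gamma}(\alpha,\beta)-S_{c_\gamma}(\alpha',\beta)\bigr]+8\mathfrak m(\alpha-\alpha').
\]
Use $\pi$ as a competitor for $D_2(\alpha',\beta)$.
\end{proof}

Let $\cF^\beta$ be the union of the classes $\cF_{c_\gamma}$ over all probability measures $\gamma$ with second marginal $\beta$. Define the seminorm
\[
\|\eta\|_\beta=\mathfrak m(\eta)+\sup_{f\in\cF^\beta}\Bigl|\int f\,d\eta\Bigr|.
\]
Lemma~\ref{lem:lin} and \eqref{eq:weak}, applied in both directions, yield
\begin{equation}\label{eq:ipm}
|D_2^2(\alpha,\beta)-D_2^2(\alpha',\beta)|\le24\|\alpha-\alpha'\|_\beta.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
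For part (a), we may take $R=1$ by scaling. We may also take $\X$ and $\Y$ finite. Indeed, choose measurable maps $T_j:\X\to\X$ of finite range that converge pointwise to the identity. Then $D_2^2((T_j)_\sharp\alpha,\alpha)\le4\int d_\X(T_jx,x)^2\,d\alpha$. This tends to zero for $\alpha=\mu$, and in expectation for $\alpha=\widehat\mu_n$. The same holds on $\Y$, and the triangle inequality for $D_2$ lets us pass to the limit.

Next, insert $D_2^2(\mu,\widehat\nu_n)$ between the two terms of the error, and condition on $\widehat\nu_n$ in the first difference. It then suffices to bound the error caused by sampling one marginal while the other is fixed. The Euclidean space may be on either side.

\subsection{Proof of upper bound for $d\ne4$}
By \eqref{eq:ipm}, it is enough to prove the following.

\begin{proposition}\label{prop:emp}
Under the assumptions of Section~\ref{sec:prelim}, if $d\ne4$, then for all $\alpha\in\cP(\X)$ and $\beta\in\cP(\Y)$,
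\[
\E\|\widehat\alpha_n-\alpha\|_\beta\le C\bigl(n^{-1/2}+\omega_d(n)\bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Entropy for one cost.}
Let $c=c_\gamma$, and suppose that $\cF_c$ $t$-shatters $x_1,\dots,x_M$ at levels $h_i$. Choose $f_i\in\cF_c$ with $f_i(x_i)\ge h_i+t$ and $f_i(x_j)\le h_j$ for $j\ne i$. Let $y_i$ attain the maximum defining $f_i(x_i)$. Then
\[
c(x_i,y_i)-c(x_j,y_i)\ge f_i(x_i)-f_i(x_j)\ge h_i-h_j+t.
\]
Adding the same inequality with $i$ and $j$ exchanged shows that the points $(x_i,y_i)$ have cross-differences at least $2t$. By Proposition~\ref{prop:pack}, $t\le C_1\omega_d(M)$ for a universal $C_1\ge1$. This also holds for $M=1$, since the functions take values in $[0,1]$.

For $t=C_1\omega_d(N)$ and $s\ge1$, it follows from \eqref{eq:reg} that $\vc(\cF_c,st)\le Ns^{-1/3}$. By the Rudelson--Vershynin theorem, $\cF_c$ has a $C\omega_d(N)$-net of size at most $e^{CN}$ in $L^2(\widehat\alpha_n)$.

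\emph{Step 2: The family of costs.}
Condition on the sample $x_1,\dots,x_n$, and let
\[
\theta_\gamma=n^{-1/2}\Bigl(\int d_\X(x_i,x)\,v(y)\,d\gamma(x,y)\Bigr)_{i\le n}.
\]
If $f\in\cF_{c_\gamma}$ and $f'\in\cF_{c_{\gamma'}}$ are built from the same $g$, then \eqref{eq:feat} gives
\[
\|f-f'\|_{L^2(\widehat\alpha_n)}\le2\|\theta_\gamma-\theta_{\gamma'}\|.
\]
Let $\Theta$ be the set of $\theta_\gamma$ for which $\gamma$ has second marginal $\beta$. With independent isonormal processes $G_i$,
\[
\gw(\Theta)\le\frac2{\sqrt n}\int\E\Bigl\|\sum_i\langle G_i,v(y)\rangle\,u^*(x_i)\Bigr\|\,d\beta(y)\le8.
\]

\emph{Step 3: Chaining.}
Take sets $\Theta_k$ as in \eqref{eq:mm}, and choose one $\gamma$ representing each of their elements. For $k\ge1$, let $\cN_k$ be the union of the corresponding nets from Step~1, with $N=2^k$. Then $\log|\cN_k|\le C2^k$, and every $f\in\cF_{c_\gamma}$ satisfies
\[
\dist(f,\cN_k)\le2\dist(\theta_\gamma,\Theta_k)+C\omega_d(2^k).
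\]
Symmetrization and \eqref{eq:chain} give
\[
\E\|\widehat\alpha_n-\alpha\|_\beta\le Cn^{-1/2}\Bigl(1+\sum_{2^k\le n}2^{k/2}\omega_d(2^k)\Bigr).
\]
For $d\le3$ the sum is bounded. For $d\ge5$, the first inequality in \eqref{eq:reg} and $2/d\le2/5$ bound it by $C\sqrt n\,\omega_d(n)$.
\end{proof}

\subsection{Proof of upper bound for $d=4$}
Assume that $0\in\X\subset\R^4$. The sampled marginal may be either one.

\subsubsection*{Step 1: Half-samples}
By telescoping along the sample sizes $n,2n,4n,\dots$, it suffices to show that passing from $2n$ observations to $n$ of them changes $D_2^2$ by at most $Cn^{-1/2}$ in expected absolute value. Condition on the $2n$ observations $s_i$, and put
\[
\alpha=\frac1{2n}\sum_{i\le2n}\delta_{s_i},\qquad
\alpha'=\alpha+\frac1{2n}\sum_{i\le n}\epsilon_i(\delta_{s_i}-\delta_{s_{n+i}}).
\]
By exchangeability, we may use $\alpha'$ as the half-sample. Note that $\alpha'\le2\alpha$, and that $X_h=\int h\,d(\alpha'-\alpha)$ is a sign process on $L^2(\alpha)$.

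In this subsection, $(\mu,\nu)$ denotes the pair formed by $\alpha$ and the fixed marginal, and $(\mu',\nu')$ the pair with $\alpha$ replaced by $\alpha'$. Let $\Gamma$ be the set of probability measures on $\X\times\Y$ whose second marginal is at most $2\nu$. For $\gamma\in\Gamma$, choose an optimal plan $\pi_\gamma$ and potentials $f_\gamma,g_\gamma$ for $S_{c_\gamma}(\mu,\nu)$. Let $\phi_\gamma$ be the potential on the side of $\alpha$. We will prove
\begin{gather}
\E\bigl(S_{c_\gamma}(\mu,\nu)-S_{c_\gamma}(\mu',\nu')\bigr)_+\le Cn^{-1/2}\quad\text{for each fixed }\gamma\in\Gamma,\label{eq:bias}\\
\E\sup_{\gamma\in\Gamma}|X_{\phi_\gamma}|\le Cn^{-1/2}.\label{eq:wind}
\end{gather}
These suffice. Lemma~\ref{lem:lin} and \eqref{eq:bias} control $D_2^2(\mu',\nu')-D_2^2(\mu,\nu)$ from above. Lemma~\ref{lem:lin}, \eqref{eq:weak} and \eqref{eq:wind} control its negative, since couplings of $(\mu',\nu')$ lie in $\Gamma$. The term $\mathfrak m(\alpha'-\alpha)$, defined on the side of $\alpha$, has expectation at most $Cn^{-1/2}$.

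\subsubsection*{Step 2: Minty coordinates}
For fixed $\gamma$, let $\zeta(z)=x+q(z)$, with $q$ as in \eqref{eq:subgrad}, and let $\sigma_\gamma=\zeta_\sharp\pi_\gamma$. This is a finitely supported measure on $Q_0=[-4,4)^4$.

For $z,z'\in\supp\pi_\gamma$, the cross-difference is the sum of the values of the nonnegative function $f_\gamma+g_\gamma-c_\gamma$ at $(x,y')$ and $(x',y)$. Together with \eqref{eq:subgrad}, this gives
\begin{equation}\label{eq:mintyco}
0\le\rho_\gamma(z,z')\le\tfrac14|\zeta(z)-\zeta(z')|^2,\qquad|x-x'|\le|\zeta(z)-\zeta(z')|.
\end{equation}

Let $\sigma$ be any finitely supported probability measure on $Q_0$. Let $\cW_\sigma(\delta)$ consist of the Lipschitz functions $w$ on $Q_0$ for which some $h\ge0$ with $\int h\,d\sigma\le\delta$ satisfies
\[
|\nabla w(\xi)|\le17\bigl(|\xi-\zeta|+\sqrt{h(\zeta)}\bigr)\qquad\text{for a.e. }\xi\in Q_0\text{ and all }\zeta\in\supp\sigma.
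\]
Let $\cD_j$ be the dyadic partition of $Q_0$ into $16^j$ cubes. The next two lemmas are proved in Appendix~\ref{app:four}.

\begin{lemma}\label{lem:inf}
For a function $F$ on $\supp\sigma$, define
\[
w(\xi)=\min_{\zeta\in\supp\sigma}\{F(\zeta)+3|\xi-\zeta|^2\},\qquad
\underline w(\xi)=\min_{\zeta\in\supp\sigma}\{F(\zeta)+|\xi-\zeta|^2\}.
\]
Then $\underline w\le w\le F$ on $\supp\sigma$, and $w\in\cW_\sigma(\delta)$ with $\delta=\int(w-\underline w)\,d\sigma$.
\end{lemma}

\begin{lemma}\label{lem:dyadic}
There are numbers $\mathsf s_j(\sigma)\ge0$ with $\sum_{j\ge0}\mathsf s_j(\sigma)\le C$ and the following property. For all integers $0\le j_0\le j_1$ and all $\delta>0$, there is a symmetric set $K\subset L^2(\sigma)$ with
\[
\gw(K)\le C\Bigl(\sum_{j_0\le j<j_1}\mathsf s_j(\sigma)+2^{j_1}\sqrt\delta\Bigr)
\]
such that every $w\in\cW_\sigma(\delta)$ is the sum, in $L^2(\sigma)$, of a function constant on the cubes of $\cD_{j_0}$, an element of $K$, and a remainder of norm at most $C(4^{-j_1}+2^{-j_1}\sqrt\delta)$.
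\end{lemma}

\subsubsection*{Step 3: Proof of \eqref{eq:bias}}
We match in Minty coordinates; compare the matching of midpoints in \cite{KW2}. Let $\pi'=(d\alpha'/d\alpha)\pi_\gamma$, $\sigma=\sigma_\gamma$ and $\sigma'=\zeta_\sharp\pi'$. Couple $z\sim\pi_\gamma$ and $z'\sim\pi'$ so that the mean of $|\zeta(z)-\zeta(z')|^2$ is the squared Wasserstein distance $W_2^2(\sigma,\sigma')$. Take the coordinate on the side of $\alpha$ from $z'$ and the other coordinate from $z$. This is a coupling of $(\mu',\nu')$, along which $f_\gamma+g_\gamma-c_\gamma\le\rho_\gamma(z,z')$. By \eqref{eq:mintyco},
\[
S_{c_\gamma}(\mu,\nu)-S_{c_\gamma}(\mu',\nu')\le|X_{\phi_\gamma}|+W_2^2(\sigma,\sigma').
\]
The first term has expectation at most $n^{-1/2}$.

Since conditional expectation is an $L^2$ contraction, $w\mapsto\int w\,d(\sigma'-\sigma)$ is a sign process on $L^2(\sigma)$. It vanishes on constants. Let $Z$ be the supremum of its absolute value over $\cW_\sigma(\delta_0)$, where $\delta_0=n^{-1/2}$. Lemma~\ref{lem:dyadic}, with $j_0=0$ and $4^{j_1}\asymp\sqrt n$, gives $\E Z\le Cn^{-1/2}$. The Kahane--Khintchine inequality then gives $\E Z^2\le C/n$.

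By duality, $W_2^2(\sigma,\sigma')=\int\underline w\,d\sigma-\int F\,d\sigma'$ for some $F$. Take $w$ and $\delta$ from Lemma~\ref{lem:inf}. If $\delta>\delta_0$, then $\sqrt{\delta_0/\delta}\,w\in\cW_\sigma(\delta_0)$. Hence in all cases
\[
W_2^2(\sigma,\sigma')\le\int w\,d(\sigma-\sigma')-\delta\le Z\bigl(1+\sqrt{\delta/\delta_0}\bigr)-\delta\le Z+\frac{Z^2}{4\delta_0}.
\]
Taking expectations proves \eqref{eq:bias}.

\subsubsection*{Step 4: Potentials of nearby costs}
Put $A_\eta=\int u(x)\otimes v(y)\,d\eta$. By \eqref{eq:feat},
\begin{equation}\label{eq:A}
|c_\eta|\le4\|A_\eta\|,\quad|c_\eta(x,y)-c_\eta(x_1,y)|\le4\|A_\eta\|\,|x-x_1|^{1/2},\quad|J(\eta,\eta')|\le\|A_\eta\|\|A_{\eta'}\|.
\end{equation}
Since $u$ is $\frac12$-H\"older on a subset of $B^4$, Dudley's entropy bound gives
\begin{equation}\label{eq:Awidth}
\gw(\{A_\gamma:\gamma\in\Gamma\})\le2\int\E\sup_x|\langle G,u(x)\otimes v(y)\rangle|\,d\nu(y)\le C.
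\end{equation}
Also, $\pi_\gamma\in\Gamma$, and $f_\gamma$ extends to a convex $1$-Lipschitz function on $B^4$ bounded by $2$. By the entropy bounds of Section~\ref{sec:tools}, for $0<\eps\le1$ we can partition $\Gamma$ into at most $e^{C/\eps^2}$ \emph{cells} such that any $\gamma,\gamma'$ in one cell satisfy
\[
\|A_\gamma-A_{\gamma'}\|\le\eps,\qquad\|A_{\pi_\gamma}-A_{\pi_{\gamma'}}\|\le\eps,\qquad\|f_\gamma-f_{\gamma'}\|_\infty\le\eps.
\]

Fix such a pair. Write $c,\pi,f,g,\zeta,\sigma$ for the objects attached to $\gamma$, and $c',\pi',f',g'$ for those attached to $\gamma'$. Then $\|g-g'\|_\infty\le5\eps$. The function $H=f'+g'-c'$ is nonnegative and at most $10\eps$ on $\supp\pi$. By the optimality of $\pi$,
\[
\int H\,d\pi=\int c'\,d(\pi'-\pi)\le J(\gamma'-\gamma,\pi'-\pi)\le\eps^2.
\]
Thus $\|H\|_{L^2(\pi)}\le C\eps^{3/2}$.

Let $F=f'-f$. For $z=(x,y)$ and $z_1=(x_1,y_1)$ in $\supp\pi$, feasibility of the potentials gives
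\[
f'(x)-f'(x_1)\le H(z)+c'(x,y)-c'(x_1,y),\qquad f(x)-f(x_1)\ge c(x,y_1)-c(x_1,y_1).
\]
Subtract, and use \eqref{eq:A}, \eqref{eq:mintyco} and Young's inequality:
\[
F(x)-F(x_1)\le H(z)+\rho_\gamma(z,z_1)+4\eps|x-x_1|^{1/2}\le H(z)+C\eps^{4/3}+|\zeta(z)-\zeta(z_1)|^2.
\]
By \eqref{eq:mintyco}, $\zeta(z)$ determines $x$, so $F$ is a function on $\supp\sigma$. The last display says that $F-\underline w\le H+C\eps^{4/3}$ on $\supp\pi$. Lemma~\ref{lem:inf} therefore provides $w\in\cW_\sigma(C\eps^{4/3})$ with $\|w\|_{L^2(\sigma)}\le C\eps$ and
\begin{equation}\label{eq:approx}
\|f'-(f+w\circ\zeta)\|_{L^2(\pi)}+\|g'-(g-w\circ\zeta+c'-c)\|_{L^2(\pi)}\le C\eps^{4/3}.
\end{equation}
For the second term we used $g'=g-F+c'-c+H$ on $\supp\pi$.

\subsubsection*{Step 5: Proof of \eqref{eq:wind}}
For $i\ge0$, let $\kappa_i=(11/10)^i$ and
\[
I_i=\{k\in\mathbb N:\kappa_i\le k<\kappa_{i+1}\},\qquad
\mathsf b_i(\gamma)=\sum_{\lfloor\kappa_i/5\rfloor\le j<\lceil3\kappa_i/10\rceil}\mathsf s_j(\sigma_\gamma).
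\]
Each $j$ occurs for a bounded number of indices $i$, so $\sum_i\mathsf b_i(\gamma)\le C$ for every $\gamma$.

Fix $i$, and take the partition of Step~4 with $\eps=2^{-\kappa_i/2}$. In each cell $P$, choose $\gamma_P$ with $\mathsf b_i(\gamma_P)\le\inf_P\mathsf b_i+2^{-i}$. Apply Lemma~\ref{lem:dyadic} to $\sigma_{\gamma_P}$ with $j_0=\lfloor\kappa_i/5\rfloor$, $j_1=\lceil3\kappa_i/10\rceil$ and $\delta=C\eps^{4/3}$.

Let $\mathsf P$ be the orthogonal projection in $L^2(\sigma_{\gamma_P})$ onto the functions constant on the cubes of $\cD_{j_0}$. Let $K_P$ be the sum of $(I-\mathsf P)K$ and the ball of radius $C\eps$ in the range of $\mathsf P$. That ball has Gaussian width at most $C\eps4^{j_0}\le C2^{-\kappa_i/10}$. Therefore
\[
\gw(K_P)\le C\bigl(\mathsf b_i(\gamma_P)+2^{-\kappa_i/30}\bigr),\qquad\dist(w,K_P)\le C2^{-3\kappa_i/5},
\]
where $w$ is the function in \eqref{eq:approx} for $\gamma=\gamma_P$ and any $\gamma'\in P$.

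Choose sets $K_{P,k}$ for $K_P$ as in \eqref{eq:mm}. Using \eqref{eq:Awidth}, also choose $\Gamma_k\subset\Gamma$ with $|\Gamma_k|\le2^{2^k}$ and $\sum_k2^{k/2}\min_{\gamma''\in\Gamma_k}\|A_{\gamma'}-A_{\gamma''}\|\le C$ for all $\gamma'\in\Gamma$. For $k\in I_i$, let $\cN_k$ consist of the conditional expectations
\[
\E_\pi[f+h\circ\zeta\mid x]\quad\text{if }\alpha=\mu,\qquad
\E_\pi[g-h\circ\zeta+c_{\gamma''}-c\mid y]\quad\text{if }\alpha=\nu.
\]
Here $P$ ranges over the cells, $h\in K_{P,k}$, $\gamma''\in\Gamma_k$, and $\pi,f,g,c,\zeta$ are attached to $\gamma_P$. Then $\log|\cN_k|\le C2^k$.

Let $\gamma'\in P$. Note that $\sum_{k\in I_i}2^{k/2}2^{-3\kappa_i/5}\le C2^{-\kappa_i/20}$. By \eqref{eq:approx}, \eqref{eq:A} and the choice of $\gamma_P$,
\[
\sum_{k\in I_i}2^{k/2}\dist(\phi_{\gamma'},\cN_k)
\le C\Bigl(\mathsf b_i(\gamma')+2^{-i}+2^{-\kappa_i/30}+\sum_{k\in I_i}2^{k/2}\min_{\gamma''\in\Gamma_k}\|A_{\gamma'}-A_{\gamma''}\|\Bigr).
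\]
The sum over $i$ is bounded uniformly in $\gamma'$. Now \eqref{eq:chain} proves \eqref{eq:wind}, and part (a) follows.\qed

\subsection{Proof of lower bound}\label{sec:lower}
Let $\nu=\delta_0$ and $\mu=(1-p)\delta_0+p\delta_{e_1}$, so that $D_2^2(\mu,\nu)=2p(1-p)$. Le Cam's two-point argument, with $p=1/4$ and $p=1/4+1/(8\sqrt n)$, shows that every estimator has worst-case risk at least $cn^{-1/2}$. This proves both Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:minimax} when $d\le4$ or $n$ is bounded.

We may thus assume that $d\ge5$ and that $n$ exceeds a large universal constant. Put
\begin{equation}\label{eq:k}
k=d\wedge\lfloor\log n\rfloor\ge5,\qquad\lambda=\mathrm{Unif}\bigl([0,k^{-1/2}]^k\bigr).
\end{equation}
The cube has diameter $1$ and embeds in both unit balls, and $\lambda$ has covariance $I/(12k)$. Also,
\[
\omega_d(N)\le CN^{-2/k}/k\qquad\text{for }n\le N\le n^2.
\]
We will use the fact that a ball of radius $t\sqrt m$ in $\R^m$ has volume at most $(t\sqrt{2\pi e})^m$.

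Take $\mu=\nu=\lambda$, and let $X,Y\in\R^{n\times k}$ be the data matrices. By concavity (Lemma~\ref{lem:lin}) and Birkhoff's theorem, $D_2(\widehat\mu_n,\widehat\nu_n)$ is attained at a permutation. Let $\widetilde X,\widetilde Y$ be the centered data matrices, with the rows of $Y$ permuted accordingly. Use $|s^2-t^2|\le2|s-t|$ on $[0,1]$, and center the rows and columns of the matrices of squared distances. This gives
\[
D_2^2(\widehat\mu_n,\widehat\nu_n)\ge n^{-2}\|\widetilde X\widetilde X^\top-\widetilde Y\widetilde Y^\top\|_F^2
\ge n^{-2}\|P\widetilde X\widetilde X^\top\|_F^2\ge n^{-1}\lambda_{\min}(\widehat\Sigma)\|PX\|_F^2.
\]
Here $\widehat\Sigma$ is the covariance of $\widehat\mu_n$, and $P$ projects onto the orthogonal complement of the constant vector and the columns of $\widetilde Y$. Since $\E\|\widehat\Sigma-I/(12k)\|_F\le Cn^{-1/2}$, we have $\lambda_{\min}(\widehat\Sigma)\ge1/(24k)$ with probability at least $3/4$.

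Fix $Y$ and a permutation. The event $\|PX\|_F^2\le t^2n$ says that the uniform point $\sqrt kX\in[0,1]^{nk}$ lies within $t\sqrt{nk}$ of a fixed subspace of dimension at most $k(k+1)$. For $t\le1$, the set of such points is covered by $(3/t)^{k(k+1)}$ balls of radius $2t\sqrt{nk}$, each of volume at most $(9t)^{nk}$. Take $t=n^{-1/k}/(9e)$. The probability that the event occurs for some permutation is at most
\[
n!\,(3/t)^{k(k+1)}(9t)^{nk}\le(27e)^{k(k+1)}n^{k+1}e^{-nk}\le1/4.
\]
Thus $D_2^2(\widehat\mu_n,\widehat\nu_n)\ge cn^{-2/k}/k$ with probability at least $1/2$, while $D_2(\mu,\nu)=0$. This proves part (b).\qed

\section{Proof of Theorem~\ref{thm:minimax}}\label{sec:minimax}
We keep the notation \eqref{eq:k}, set $a=2/k\le2/5$, and fix $\nu=\lambda$. It remains to prove a lower bound $c(n\log n)^{-a}/k$. All $o(1)$ terms below are uniform in $5\le k\le\log n$.

We use moment matching and Poissonization, as in \cite{WY}. Lower bounds of this kind for transport costs appear in \cite{NWR,MNW,KW1}. To obtain universal constants, we combine Proposition~\ref{prop:emp} with the following lemma, proved in Appendix~\ref{app:quant}.

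\begin{lemma}\label{lem:quant}
If a probability measure $\mu$ on the cube gives mass at least $1/4$ to a set of $M$ points, then $D_2^2(\mu,\lambda)\ge cM^{-a}/k$.
\end{lemma}

\subsubsection*{Step 1: Matching moments}
Let $L=\lceil\log n\rceil$ and $\tau=1/(200nL)$, and let $\eta\in(0,1/4)$ be a small universal constant to be chosen. Use the $L+2$ nodes $0$, $\tau/2$ and $j^2\tau$, $1\le j\le L$. Let $\ell_t$ be the value at $\eta\tau$ of the Lagrange basis polynomial of the node $t$. Then $\ell_0>0$, and
\[
|\ell_{\tau/2}|\le2\eta\prod_{j\ge1}\Bigl(1-\frac1{2j^2}\Bigr)^{-1}\le C\eta,\qquad
|\ell_{j^2\tau}|\le\frac\eta{j^4}\prod_{\substack{1\le i\le L\\i\ne j}}\frac{i^2}{|i^2-j^2|}
=\frac{2\eta}{j^4}\,\frac{(L!)^2}{(L-j)!\,(L+j)!}\le\frac{2\eta}{j^4}.
\]
For small $\eta$, the number $Z=1+\sum_t\ell_t^-=\sum_t\ell_t^+$ lies in $[1,2]$. The probability measures
\[
\pi_0=Z^{-1}\Bigl(\delta_{\eta\tau}+\sum_t\ell_t^-\delta_t\Bigr),\qquad\pi_1=Z^{-1}\sum_t\ell_t^+\delta_t
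\]
have the same moments up to order $L+1$. They are supported on $[0,T]$, where $T=L^2\tau$.

\subsubsection*{Step 2: The priors}
For $b\in\{0,1\}$, take independent $N_t\sim\mathrm{Poisson}(\pi_b(t)/t)$ for the atoms $t>0$ of $\pi_b$, and independent points $\xi_{t,i}\sim\lambda$. Define
\[
\Xi_b=\pi_b(0)\lambda+\sum_{t>0}t\sum_{i\le N_t}\delta_{\xi_{t,i}}.
\]
Its total mass $m_b$ has mean $1$ and variance at most $T=o(1)$. Let $\mu_b=\Xi_b/m_b$, or $\mu_b=\lambda$ if $m_b=0$.

Consider a Poisson process with random intensity $4n\Xi_b$. Unconditionally, its points of multiplicity $j\ge1$ form independent Poisson processes with intensities $\Lambda_{b,j}\lambda$, where
\[
\Lambda_{b,j}=\int\frac{(4n)^jt^{j-1}e^{-4nt}}{j!}\,d\pi_b(t).
\]
Expand the exponential and cancel the matching moments. The total variation distance between the laws of the two processes is then at most
\[
\sum_{j\ge1}|\Lambda_{0,j}-\Lambda_{1,j}|\le8n\sum_{q>L}\frac{(8nT)^q}{q!}\le8n\sum_{q>L}9^{-q}\le\frac1n.
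\]
With probability $1-o(1)$ the process has at least $n$ points, and the first $n$ in a random order form an i.i.d.\ sample from $\mu_b$. Hence the laws of the $n$-sample under the two priors are at total variation distance $o(1)$.

\subsubsection*{Step 3: Separation}
Let $b=0$. With probability $1-o(1)$, we have $N_{\eta\tau}\le2/(\eta\tau)$, and the corresponding atoms carry $\mu_0$-mass at least $1/4$. Lemma~\ref{lem:quant} then gives
\[
D_2^2(\mu_0,\lambda)\ge\Delta:=c_*(\eta\tau)^a/k,
\]
where $c_*$ is universal and does not depend on $\eta$.

Let $b=1$, and condition on counts $N_t$ for which $m_1\ge1/2$. Then $\mu_1$ is a mixture of $\lambda$ and empirical measures $\widehat\lambda_{N_t}$, the latter with weights at most $2tN_t$. By \eqref{eq:ipm} and the triangle inequality,
\[
D_2^2(\mu_1,\lambda)\le C\sum_{t>0}tN_t\|\widehat\lambda_{N_t}-\lambda\|_\lambda.
\]
If $N_t\ge\sqrt n$, Proposition~\ref{prop:emp} and $k\le\log n$ bound the conditional expectation of the seminorm by $CN_t^{-a}/k$. The remaining terms sum to at most $CLT\sqrt n\le CL^2/\sqrt n=o(\Delta)$. By Jensen's inequality, $\E[tN_t^{1-a}]\le t^a\pi_1(t)^{1-a}$. Therefore
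\[
\E\bigl[D_2^2(\mu_1,\lambda)\mathbf 1_{\{m_1\ge1/2\}}\bigr]
\le\frac Ck\,\tau^a\eta^{1-a}\Bigl(1+\sum_{j\ge1}j^{6a-4}\Bigr)+o(\Delta)\le\bigl(C\eta^{1/5}+o(1)\bigr)\Delta.
\]
Fix $\eta$ small enough. By Markov's inequality, $D_2^2(\mu_1,\lambda)\le\Delta/2$ with probability at least $9/10-o(1)$.

\subsubsection*{Step 4: Combine}
Suppose that an estimator had worst-case risk at most $\Delta/40$. Comparing it with $3\Delta/4$ would test the two priors with total error probability at most $3/10+o(1)$, contradicting Step~2. Since $\Delta\ge c(n\log n)^{-2/k}/k$, the theorem follows.\qed

\appendix
\section{Proofs for Section~\ref{sec:pack}}\label{app:pack}
\subsection{Proof of Lemma~\ref{lem:HS}}
We may assume that $L=\|T\|_{\mathrm{HS}}=1$ and that the ball is centered at $0$. The $j$th singular value of $T$ is at most $j^{-1/2}$. The image of the ball therefore lies within distance $m^{-1/2}$ of an $m$-dimensional ellipsoid with semiaxes $j^{-1/2}$, $j\le m$. This ellipsoid contains the ball of radius $m^{-1/2}$. Comparing volumes, it is covered by at most $3^m(m^m/m!)^{1/2}\le5^m$ balls of that radius. So the image is covered by at most $5^m$ balls of radius $2m^{-1/2}$.\qed

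\subsection{Proof of Lemma~\ref{lem:minty}}
The points $\zeta_i=x_i/R+q_i/L$ lie in $B(0,2)$ and satisfy
\[
|\zeta_i-\zeta_j|^2\ge4\langle x_i-x_j,q_i-q_j\rangle/(RL)\ge4\eps/(RL).
\]
The open balls of radius $\sqrt{\eps/(RL)}$ around them are disjoint. Compare volumes.\qed

\section{Proofs for Section~\ref{sec:main}}\label{app:four}
\subsection{Proof of Lemma~\ref{lem:inf}}
The inequalities $\underline w\le w\le F$ are immediate. Fix $\zeta\in\supp\sigma$, and let $h=w(\zeta)-\underline w(\zeta)$. Let $\zeta'$ and $\zeta''$ attain the minima defining $w(\xi)$ and $w(\zeta)$. Testing $\underline w(\zeta)$ with $\zeta''$ and with $\zeta'$ gives
\[
2|\zeta-\zeta''|^2\le h,\qquad F(\zeta'')-F(\zeta')\le h+|\zeta-\zeta'|^2.
\]
Hence
\[
3|\xi-\zeta'|^2\le F(\zeta'')-F(\zeta')+3|\xi-\zeta''|^2\le4h+8|\xi-\zeta|^2+2|\xi-\zeta'|^2.
\]
So $|\xi-\zeta'|^2\le4h+8|\xi-\zeta|^2$. The claim follows because $|\nabla w(\xi)|=6|\xi-\zeta'|$ almost everywhere.\qed

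\subsection{Proof of Lemma~\ref{lem:dyadic}}
For a dyadic cube $Q$, let $\ell(Q)$ be its side length, $|Q|$ its volume, and $D_Q=\sigma(Q)/|Q|$ its density.

\emph{Step 1: Stopping times.}
Given a cube $T$ with $\sigma(T)>0$, grow a tree from $T$ as follows. A cube of the tree is a \emph{leaf} if one of its $16$ children has density outside $[D_T/2,2D_T]$. Otherwise, all its children join the tree. Every cube in the tree thus has density in $[D_T/2,2D_T]$. The tree is finite because $\sigma$ is finitely supported, and its leaves partition $T$.

Start with the root $Q_0$, and make every child of a leaf that has positive mass the root of a new tree. Every cube of positive mass then belongs to exactly one tree.

The children $T'$ of the leaves of the tree rooted at $T$ partition $T$. Those with $D_{T'}/D_T\notin[1/2,2]$ occupy at least $1/16$ of its volume. Apply $\sqrt s=(1+s)/2-(1-\sqrt s)^2/2$ with $s=D_{T'}/D_T$ to obtain
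\[
\sum_{T'}\sqrt{\sigma(T')|T'|}=\sqrt{D_T}\sum_{T'}|T'|\sqrt{D_{T'}/D_T}\le(1-c)\sqrt{\sigma(T)|T|}.
\]
Consequently, $\sum_T\sqrt{\sigma(T)|T|}\le C$, where the sum runs over all roots.

\emph{Step 2: The numbers $\mathsf s_j$.}
For $Q$ in the tree rooted at $T$, put
\[
a_Q=\frac{\ell(Q)}{|Q|}\sum_{R\subset Q}\ell(R)|R|,
\]
where $R$ ranges over the leaves of that tree. Since $\sqrt{\sigma(Q)}\le\sqrt{2D_T}\,\ell(Q)^2$ and $|Q|=\ell(Q)^4$, summing over the tree gives
\[
\sum_Qa_Q\sqrt{\sigma(Q)}\le\sqrt{2D_T}\sum_R|R|\sum_{Q\supset R}\frac{\ell(R)}{\ell(Q)}\le C\sqrt{\sigma(T)|T|}.
\]
Define $\mathsf s_j(\sigma)=\sum_{Q\in\cD_j,\,\sigma(Q)>0}a_Q\sqrt{\sigma(Q)}$. By Step~1, $\sum_j\mathsf s_j(\sigma)\le C$.

\emph{Step 3: Haar expansion.}
Let $w\in\cW_\sigma(\delta)$, with associated function $h$. For $\sigma(Q)>0$, set $H_Q^2=\sigma(Q)^{-1}\int_Qh\,d\sigma$. On a leaf $R$, averaging the gradient bound over $\zeta\in R$ gives
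\[
|\nabla w|\le17\Bigl(2\ell(R)+\sigma(R)^{-1}\int_R\sqrt h\,d\sigma\Bigr)\quad\text{a.e. on }R.
\]
For $R\subset Q$ in the same tree, $|R|/\sigma(R)\le4|Q|/\sigma(Q)$. Write $w_Q$ for the Lebesgue average of $w$ on $Q$. For a child $Q'$ of $Q$, the $L^1$ Poincar\'e inequality gives
\[
|w_{Q'}-w_Q|\le C\frac{\ell(Q)}{|Q|}\int_Q|\nabla w|\le C\bigl(a_Q+\ell(Q)H_Q\bigr).
\]

Let $w_j$ be the function equal to $w_Q$ on each $Q\in\cD_j$. In $L^2(\sigma)$, the difference $w_{j+1}-w_j$ is therefore the sum of two functions that are constant on the cubes of $\cD_{j+1}$.

The first is bounded by $Ca_Q$ on each $Q\in\cD_j$. The set of all such functions has Gaussian width at most $C\mathsf s_j(\sigma)$. The second has norm at most $C2^{-j}\sqrt\delta$, so it lies in a ball of dimension at most $16^{j+1}$ and Gaussian width at most $C2^j\sqrt\delta$. Let $K$ be the Minkowski sum of these sets over $j_0\le j<j_1$. Then $w_{j_1}-w_{j_0}\in K$, and $\gw(K)$ satisfies the stated bound.

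Finally, on each $Q\in\cD_{j_1}$ of positive mass, $w$ has Lipschitz constant at most $17(2\ell(Q)+H_Q)$. Hence $\|w-w_{j_1}\|_{L^2(\sigma)}\le C(4^{-j_1}+2^{-j_1}\sqrt\delta)$.\qed

\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}
Let $(X,Y)$ be an optimal coupling of $\mu$ and $\lambda$, and let $\widetilde Y$ be a conditionally independent copy of $Y$ given $X$. Let $(X',Y')$ be a further copy of $(X,Y)$, independent of these variables. Comparing both $|Y-Y'|$ and $|\widetilde Y-Y'|$ with $|X-X'|$ in $L^2$ gives
\[
16D_2^2(\mu,\lambda)\ge4\,\E\bigl(|Y-Y'|-|\widetilde Y-Y'|\bigr)^2\ge\E\bigl(|Y-Y'|^2-|\widetilde Y-Y'|^2\bigr)^2.
\]
Given $(Y,\widetilde Y)$, the expression in the last bracket has variance $|Y-\widetilde Y|^2/(3k)$. Therefore
\[
D_2^2(\mu,\lambda)\ge\frac1{24k}\,\E\bigl|Y-\E[Y\mid X]\bigr|^2.
\]
A ball of radius $t$ has $\lambda$-mass at most $(5t)^k$. Take $t=(8M)^{-1/k}/5$. The $M$ balls of radius $t$ centered at the values of $\E[Y\mid X]$ on the given set have total $\lambda$-mass at most $1/8$. Hence $|Y-\E[Y\mid X]|>t$ with probability at least $1/8$, which proves the lemma.\qed

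\end{document}
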